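\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\alb}{\mathrm{alb}}
\newcommand{\Cer}{\mathrm{Cer}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SU}{\mathrm{SU}}

\begin{document}

\title[Ceresa and modified diagonal cycles of ball quotients]{Non-triviality of Ceresa and modified diagonal cycles of ball quotients via totally geodesic divisors}
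\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth projective variety $Y$ of dimension $n$ carries a Ceresa cycle in its Albanese variety and a modified diagonal cycle in $Y^{2n+1}$. Both are homologically trivial, and both are tied to Beauville's problem of splitting the Chow ring of $Y$ multiplicatively. We prove that for compact arithmetic ball quotients of the simplest type, of every dimension $n\ge 2$ and sufficiently deep level, the two cycles have infinite order for every base point and there is no multiplicative Chow--K\"unneth decomposition. The proof cuts out special points by totally geodesic divisors. Its main ingredient is that the self-intersection formula for such a divisor determines its position in any splitting.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Ceresa cycle, the modified diagonal and the splitting problem}

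Let $Y$ be a smooth projective complex variety of dimension $n$, and let $a\colon Y\to\Alb(Y)$ be an Albanese morphism, by which we mean any translate of the morphism defined by a base point. The \textit{Ceresa cycle}
\[\Cer(Y,a)=a_*[Y]-[-1]_*a_*[Y]\in\CH_n(\Alb(Y))\]
is homologically trivial.\footnote{All Chow groups and N\'eron--Severi groups have rational coefficients. So ``nontrivial'' means of infinite order.} So is the \textit{modified diagonal cycle} $\Delta_{2n+1}(Y,o)\in\CH_n(Y^{2n+1})$ attached to a zero-cycle $o$ of degree $1$. For curves these are the cycles of Ceresa \cite{Ceresa} and Gross--Schoen \cite{GS}. In higher dimension they have been studied in \cite{OG,MY,Voisin,Gu}.

The Chow ring of an abelian variety or of a K3 surface has a natural multiplicative grading which splits the expected Bloch--Beilinson filtration \cite{Beau86,BV}. Beauville \cite{Beau07} raised the problem of deciding which other varieties have such a splitting. Shen and Vial \cite{SV} gave it an unconditional form through the notion of a \textit{multiplicative Chow--K\"unneth decomposition}. A curve has such a decomposition exactly when its modified diagonal vanishes for some $o$; see Fu--Laterveer--Vial \cite{FLV}.

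Shimura varieties are a natural test for this problem. Their Hecke correspondences can play the role of the multiplication maps of an abelian variety, which speaks in favor of a splitting. The irreducible ones of dimension at least $2$ are also rigid, so a splitting cannot be excluded by deformation or degeneration. We settle the problem in the negative, at deep level, for the compact unitary Shimura varieties of signature $(n,1)$.

Let $E$ be a CM field whose maximal totally real subfield $F$ is not $\BQ$. Let $V$ be a hermitian space over $E$ of dimension $n+1\ge3$, of signature $(n,1)$ at one real place of $F$ and definite at the others. Fix an $\CO_E$-lattice in $V$. For $M\ge3$, let $X(M)=\Gamma(M)\backslash\BB$ be the quotient of the complex $n$-ball by the principal congruence subgroup of level $M$ in $\SU(V)$. A compact arithmetic ball quotient is \textit{of the simplest type} if it has a finite \'etale cover in common with such an $X(M)$.

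\begin{thm}\label{thm:main}
There is a level $M$ with the following property. Let $Y$ be a smooth projective variety with a surjective morphism to $X(M)$, for example $Y=X(M')$ with $M\mid M'$.

\textup{(a)} If $\dim Y=n$, then $\Cer(Y,a)$ is nontrivial for every Albanese morphism $a$.

\textup{(b)} If $\dim Y=n$, then $\Delta_{2n+1}(Y,o)$ is nontrivial for every zero-cycle $o$ of degree $1$.

\textup{(c)} The variety $Y$ has no multiplicative Chow--K\"unneth decomposition.

\noindent In \textup{(a)} and \textup{(b)}, the Abel--Jacobi image of the cycle has infinite order.
\end{thm}

Parts (a) and (b) come from a quantitative statement. If we intersect $a_*[Y]$ with $n$ symmetric divisor classes and add up the resulting zero-cycle, we get a point of $\Alb(Y)\otimes\BQ$. We call it a \textit{Chow--Heegner point} of $(Y,a)$. All these points vanish when the Ceresa cycle does.

\begin{thm}\label{thm:rank}
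Let $B$ be a simple abelian variety which receives a nonconstant morphism from some $X(M')$, and let $t\ge1$. There is a level $M$ with the following property. Let $Y$ be a smooth projective variety of dimension $n$ with a surjective morphism to $X(M)$, and let $a$ be an Albanese morphism of $Y$. Then the images of the Chow--Heegner points of $(Y,a)$ under all homomorphisms $\Alb(Y)\to B$ span a subspace of $B(\BC)\otimes\BQ$ of dimension at least $t$.
\end{thm}

Such a $B$ exists by a theorem of Kazhdan \cite{Kazhdan}.

\subsection{Totally geodesic divisors and special points}

A \textit{special point} of $X(M)$ is the image of a negative line which is defined over $E$. The special points are dense, so by the Mordell--Lang theorem they generate a group of infinite rank in the Albanese variety when the level is deep enough. To bring them to bear on the ring structure, we express them through divisors. Let $L$ be the class of the tautological line bundle, so that $(n+1)L$ is the canonical class.

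\begin{thm}\label{thm:cut}
Let $P$ be a special point of $X(M_0)$. Let $M$ be a sufficiently divisible multiple of $M_0$, and let $p\colon X(M)\to X(M_0)$ be the projection. Then there are smooth totally geodesic divisors $D_1,\dots,D_n$ on $X(M)$ and an integer $d>0$ such that
\[D_k\cdot(D_k+L)=0\ \text{ in }\CH^2(X(M))\quad(1\le k\le n),\qquad p_*(D_1\cdots D_n)=d\,P.\]
\end{thm}

A splitting of the Chow ring chooses one representative in $\CH^1$ for each N\'eron--Severi class, in such a way that all $n$-fold products of representatives are proportional. If it chose the $D_k$ themselves, Theorem \ref{thm:cut} would give a contradiction at once. But its choice may differ from $D_k$ by an element $\delta_k$ of $\Pic^0(X(M))$, and the dimension of this abelian variety grows with the level. These errors could therefore account for any number of special points.

The relation $D_k(D_k+L)=0$ rules this out. Its linearization is an equation for $\delta_k$ whose coefficient is the class $(2D_k+L)L^{n-2}$, and this class is positive definite on holomorphic $1$-forms. Hence every $\delta_k$ is determined by the single error made in representing $L$ (Proposition \ref{prop:rigid}). After averaging over the covering group, that error comes from the fixed level $M_0$, where it can account only for a group of bounded rank.

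\subsection{History and future directions}

For curves, Chow--Heegner points were studied by Darmon--Rotger--Sols \cite{DRS}. Eskandari--Murty \cite{EM} used them to detect the Ceresa cycles of Fermat curves, and they are closely related to the shadows of Ellenberg--Logan--Srinivasan \cite{ELS}. Kerr--Li--Qiu--Yang \cite{KLQY} realized Heegner divisors as Chow--Heegner points on a cover of $X_0(N)$, and deduced from the Gross--Zagier formula that many modular curves have nontrivial Ceresa cycle. We use the same technique of realizing CM points as intersection products on a cover. Further results on modular and Shimura curves are in \cite{Qiu,LR,Grube}, and a criterion in terms of semistable reduction is in \cite{SS}.

All of these works concern curves. In higher dimension, Gu \cite{Gu} studies the Beilinson--Bloch heights of Ceresa cycles of subvarieties of abelian varieties, and \cite{Beau07,FLV} contain examples of varieties without a splitting. We know of no earlier result of this kind for ball quotients of dimension $n\ge2$.

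The congruence argument behind Theorem \ref{thm:cut} is of the kind introduced by Millson--Raghunathan \cite{MR}. Theorem \ref{thm:main}(c) needs only Kazhdan's theorem and the Mordell--Lang theorem beyond standard facts on cycles. Theorem \ref{thm:rank} and parts (a) and (b) also use a theorem of Stover--Toledo \cite{ST} on cup products of $1$-forms, which rests on work of Bergeron--Millson--Moeglin \cite{BMM}.

Our results have two limitations. They give no bound for the level $M$, and they do not show that the cycles are nontrivial modulo algebraic equivalence. We comment on both in Section \ref{sec:remarks}.

\section{The Ceresa cycle and the modified diagonal cycle}

Varieties are smooth, projective and connected over $\BC$. For an abelian variety $A$ we write $A_\BQ=A(\BC)\otimes\BQ$, and $\Hom_\BQ$ denotes homomorphisms of abelian varieties tensored with $\BQ$. The kernel of the class map $\CH^1(X)\to\NS(X)$, $c\mapsto[c]$, is $\Pic^0(X)_\BQ$. The Albanese map on zero-cycles of degree $0$ is denoted by $\alb$, and $S\colon\CH_0(A)\to A_\BQ$ is the summation map.

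\subsection{The cycles}

Let $Y$ have dimension $n$, and let $o\in\CH_0(Y)$ have degree $1$. For a nonempty subset $I\subset\{1,\dots,m\}$, let $\Delta_I\in\CH_n(Y^m)$ be the exterior product of the small diagonal in the coordinates of $I$ with a copy of $o$ in each of the other coordinates.

\begin{defn}[\cite{GS,OG}]
The \textit{$m$-th modified diagonal cycle} is
\[\Delta_m(Y,o)=\sum_{I\neq\emptyset}(-1)^{m-|I|}\Delta_I\in\CH_n(Y^m).\]
\end{defn}

Its homology class has total degree $2n$ and positive degree in each of the $m$ factors, so it vanishes for $m=2n+1$. The Ceresa cycle is homologically trivial because $[-1]$ acts trivially on homology of even degree.

\begin{defn}[\cite{SV}]
A \textit{Chow--K\"unneth decomposition} of $Y$ is a decomposition of the diagonal into orthogonal idempotents $\pi^0,\dots,\pi^{2n}\in\CH^n(Y\times Y)$, where $\pi^i$ acts on cohomology as the projector onto $H^i(Y)$. It is \textit{multiplicative} if
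\[\pi^k\circ\Delta_{\mathrm{sm}}\circ(\pi^i\otimes\pi^j)=0\qquad\text{for }k\ne i+j,\]
where $\Delta_{\mathrm{sm}}$ is the small diagonal, viewed as a correspondence from $Y^2$ to $Y$.
\end{defn}

For a multiplicative decomposition we have
\begin{equation}\label{eq:graded}
\pi^i_*\CH^*(Y)\cdot\pi^j_*\CH^*(Y)\subset\pi^{i+j}_*\CH^*(Y).
\end{equation}

\subsection{Chow--Heegner points}

For zero-cycles $z,z'$ on a variety, write $z\sim z'$ if they have the same degree and $\alb(z-z')=0$.

\begin{lem}\label{lem:u}
Let $X$ be a variety and let $\gamma\in\CH_1(X)$.

\textup{(a)} There is an element $u_\gamma\in\Hom_\BQ(\Pic^0(X),\Alb(X))$ such that $\alb(\delta\cdot\gamma)=u_\gamma(\delta)$ for all $\delta\in\Pic^0(X)_\BQ$. It is linear in $\gamma$ and depends only on the homology class of $\gamma$.

\textup{(b)} If $\gamma=L^{\dim X-1}+\gamma'$, with $L$ ample and $\gamma'$ an effective $\BQ$-cycle, then $u_\gamma$ is invertible.

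\textup{(c)} For $Z\in\CH_n(X)$, $c_k\in\CH^1(X)$ and $\delta_k\in\Pic^0(X)_\BQ$, we have
\begin{equation}\label{eq:linear}
Z\cdot\prod_{k=1}^n(c_k+\delta_k)\ \sim\ Z\cdot\prod_{k=1}^nc_k+\sum_{k=1}^n\delta_k\cdot Z\cdot\prod_{j\ne k}c_j.
\end{equation}
\end{lem}

\begin{proof}
If $\gamma$ is an irreducible curve with normalization $\nu\colon C\to X$, let $u_\gamma$ be the composite
\[\Pic^0(X)\xrightarrow{\nu^*}\mathrm{Jac}(C)\xrightarrow{\nu_*}\Alb(X),\]
and extend linearly. Up to a universal sign, the map induced by $u_\gamma$ on first homology is the cap product $H^1(X,\BQ)\to H_1(X,\BQ)$ with the class of $\gamma$. A homomorphism of abelian varieties is determined by its action on first homology. This proves (a).

In (b), the hermitian form $i\int_\gamma\alpha\wedge\bar\alpha$ on $H^{1,0}(X)$ is the sum of a positive definite form and a positive semidefinite one. So the cap product with $\gamma$ is bijective.

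In (c), each term of the expansion with at least two factors $\delta_k$ has the form $\delta\cdot\gamma$ with $\gamma$ homologically trivial. It is killed by $\alb$, by (a).
\end{proof}

Let $A$ be an abelian variety. Each $\ell\in\NS(A)$ has a unique representative $\ell^+\in\CH^1(A)$ fixed by $[-1]^*$, and $[k]^*\ell^+=k^2\ell^+$ for all $k\in\BZ$. For $\underline\ell=(\ell_1,\dots,\ell_n)\in\NS(A)^n$ and $Z\in\CH_n(A)$, put
\[\Pi_{\underline\ell}(Z)=S(Z\cdot\ell_1^+\cdots\ell_n^+)\in A_\BQ.\]

\begin{defn}
Let $Y$ have dimension $n$, with Albanese morphism $a\colon Y\to A$. The \textit{Chow--Heegner points} of $(Y,a)$ are the points $\Pi_{\underline\ell}(a_*[Y])$, for $\underline\ell\in\NS(A)^n$.
\end{defn}

\begin{lem}\label{lem:detect}
Suppose that $(Y,a)$ has a nonzero Chow--Heegner point for every Albanese morphism $a$. Then the Abel--Jacobi images of all the cycles $\Cer(Y,a)$ and $\Delta_{2n+1}(Y,o)$ have infinite order.
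\end{lem}

\begin{proof}
Abel--Jacobi maps are compatible with correspondences. So $\Pi_{\underline\ell}$ vanishes on every homologically trivial cycle with torsion Abel--Jacobi image, and this property of a cycle is preserved by pushforward. The projection formula gives
\begin{equation}\label{eq:scale}
\Pi_{\underline\ell}([k]_*Z)=k^{2n+1}\,\Pi_{\underline\ell}(Z).
\end{equation}
Taking $k=-1$, we get $\Pi_{\underline\ell}(\Cer(Y,a))=2\,\Pi_{\underline\ell}(a_*[Y])$. This proves the claim for the Ceresa cycle.

Let $\tau_x$ denote translation by $x\in A(\BC)$. By the theorem of the square, $x\mapsto\tau_x^*\ell_k^+-\ell_k^+$ is given by an element of $\Hom_\BQ(A,\Pic^0(A))$. The projection formula and Lemma \ref{lem:u} therefore give $\Pi_{\underline\ell}(\tau_{x*}Z)=\Pi_{\underline\ell}(Z)+v_Z(x)$ for some $v_Z\in\Hom_\BQ(A,A)$. Hence the Pontryagin product with a zero-cycle $w$ satisfies
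\begin{equation}\label{eq:translate}
\Pi_{\underline\ell}(Z*w)=\Pi_{\underline\ell}(Z)\qquad\text{if }\deg w=1\text{ and }S(w)=0.
\end{equation}

Given $o$, choose $a$ with $S(a_*o)=0$. This is possible because $A(\BC)\to A_\BQ$ is surjective. Put $m=2n+1$ and define $\mu\colon Y^m\to A$ by $\mu(y_1,\dots,y_m)=\sum a(y_i)$. For $|I|=k$ we have $\mu_*\Delta_I=([k]_*a_*[Y])*(a_*o)^{*(m-k)}$. By \eqref{eq:scale} and \eqref{eq:translate},
\[\Pi_{\underline\ell}(\mu_*\Delta_m(Y,o))=\sum_{k=1}^m(-1)^{m-k}\binom mk k^m\cdot\Pi_{\underline\ell}(a_*[Y])=m!\,\Pi_{\underline\ell}(a_*[Y]).\]
This proves the claim for the modified diagonal.
\end{proof}

\subsection{Splittings}

We treat all three parts of Theorem \ref{thm:main} through one notion. To obtain Theorem \ref{thm:rank} at the same time, we work modulo a prescribed set of points.

A \textit{stable family} $R$ assigns to each abelian variety $B$ a subspace $R(B)\subset B_\BQ$, in such a way that $u(R(B))\subset R(B')$ for all $u\in\Hom_\BQ(B,B')$. The basic example is $R=0$. For zero-cycles on $X$, write $z\sim_Rz'$ if they have the same degree and $\alb(z-z')\in R(\Alb(X))$. This relation is preserved by pushforward.

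\begin{defn}
Let $X$ have dimension $n$, and let $N\subset\NS(X)$ be a subspace. An \textit{$R$-splitting} of $N$ consists of a linear map $s\colon N\to\CH^1(X)$ with $[s(\lambda)]=\lambda$, and a zero-cycle $o$ of degree $1$, such that
\[s(\lambda_1)\cdots s(\lambda_n)\ \sim_R\ \deg(\lambda_1\cdots\lambda_n)\,o\qquad\text{for all }\lambda_1,\dots,\lambda_n\in N.\]
\end{defn}

An $R$-splitting of $N$ restricts to an $R$-splitting of every subspace of $N$.

\begin{lem}\label{lem:source}
Let $Y$ have dimension $n$.

\textup{(a)} If $Y$ has a multiplicative Chow--K\"unneth decomposition, then $\NS(Y)$ has a $0$-splitting.

\textup{(b)} Let $a\colon Y\to A$ be an Albanese morphism. Let $R(B)$ be the span of the images of the Chow--Heegner points of $(Y,a)$ under $\Hom_\BQ(A,B)$. Then $R$ is a stable family and $a^*\NS(A)$ has an $R$-splitting.
\end{lem}

\begin{proof}
(a) The projector $\pi^2$ acts as the identity on $H^2(Y)$. It acts as zero on $H^1(Y)$, and hence on $\Pic^0(Y)_\BQ$. So $s([c])=\pi^2_*c$ is a well-defined section of the class map. Fix a point $y\in Y$ and put $o=\pi^{2n}_*y$.

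Let $z=s(\lambda_1)\cdots s(\lambda_n)$ and $d=\deg z$. By \eqref{eq:graded} we have $z=\pi_*^{2n}z$, so $z-do=\pi^{2n}_*(z-dy)$. Since $\pi^{2n}$ acts as zero on $H^{2n-1}(Y)$, it acts as zero on $\Alb(Y)_\BQ$. Thus $z\sim do$.

(b) Stability is clear. Choose a linear section $\lambda\mapsto\ell(\lambda)$ of $\NS(A)\to a^*\NS(A)$, and put $s(\lambda)=a^*\ell(\lambda)^+$. As $\alb$ is surjective, there is a zero-cycle $o$ of degree $1$ with $S(a_*o)=0$. With $z$ and $d$ as above, the projection formula gives
\[\alb(z-do)=S(a_*z)=S\bigl(a_*[Y]\cdot\ell(\lambda_1)^+\cdots\ell(\lambda_n)^+\bigr)\in R(A).\qedhere\]
\end{proof}

\begin{lem}\label{lem:descent}
Let $X$ have dimension $n$, and let $N\subset\NS(X)$ be a subspace.

\textup{(a)} Let $f\colon Y\to X$ be surjective and put $e=\dim Y-n$. Let $h\in\NS(Y)$ be an ample class if $e>0$, and let $h=0$ if $e=0$. If $f^*N+\BQ h$ has an $R$-splitting, then so does $N$.

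\textup{(b)} Let $G$ be a finite group of automorphisms of $X$ which preserves $N$. If $N$ has an $R$-splitting, then it has one in which $s$ is $G$-equivariant.
\end{lem}

\begin{proof}
(a) Let $(s,o)$ be the splitting on $Y$. Put $H=s(h)^e$, which means $H=[Y]$ if $e=0$. Then $f_*H=d[X]$ with $d>0$. For $\lambda\in N$, define
\[s_X(\lambda)=d^{-1}f_*\bigl(s(f^*\lambda)\cdot H\bigr),\qquad\epsilon(\lambda)=s(f^*\lambda)-f^*s_X(\lambda).\]
By the projection formula, $[s_X(\lambda)]=\lambda$ and $f_*(\epsilon(\lambda)\cdot H)=0$. In particular $\epsilon(\lambda)\in\Pic^0(Y)_\BQ$. Now \eqref{eq:linear} gives
\[H\cdot\prod_ks(f^*\lambda_k)\ \sim\ H\cdot f^*\prod_ks_X(\lambda_k)+\sum_k\epsilon(\lambda_k)\cdot H\cdot f^*\prod_{j\ne k}s_X(\lambda_j).\]
The left side is $\sim_R d\deg(\lambda_1\cdots\lambda_n)\,o$. The pushforward of the right side is $d\prod_ks_X(\lambda_k)$. So $(s_X,f_*o)$ is an $R$-splitting of $N$.

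(b) The linear sections $s$ of the class map over $N$ form an affine space. By \eqref{eq:linear}, the product $s(\lambda_1)\cdots s(\lambda_n)$ modulo $\sim$ is an affine function of $s$. So an average of $R$-splittings is again an $R$-splitting. Take the average of $(g_*\circ s\circ g^*,\,g_*o)$ over $g\in G$.
\end{proof}

\subsection{Examples}

\begin{eg}
If $Y$ is an abelian variety, then $s(\ell)=\ell^+$ together with the origin is a $0$-splitting of $\NS(Y)$. All translates of it are $0$-splittings as well. So splittings are not unique in general, and the proof has to allow for an arbitrary one.
\end{eg}

\begin{eg}
If $\dim\Alb(Y)\le\dim Y$, then $a_*[Y]$ is either zero or a multiple of the fundamental class of $\Alb(Y)$. Hence $\Cer(Y,a)=0$. This applies to every ball quotient with small first Betti number, so Theorem \ref{thm:main}(a) needs a condition on the level.
\end{eg}

\section{Totally geodesic divisors on ball quotients}

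\subsection{Ball quotients and special divisors}

Let $(\cdot,\cdot)$ be the hermitian form on $V$, linear in the first variable. Let $\iota\colon E\to\BC$ lie over the indefinite place, and let $\BB$ be the space of negative lines in $V_\iota=V\otimes_{E,\iota}\BC$. After scaling the lattice $\Lambda\subset V$, we may assume that $(\Lambda,\Lambda)\subset\CO_E$. Put
\[\Gamma(M)=\{g\in\SU(V):(g-1)\Lambda\subset M\Lambda\}.\]
For $M\ge3$ this group is torsion-free. It is cocompact because $V$ is anisotropic. So $X(M)=\Gamma(M)\backslash\BB$ is a smooth projective variety with ample canonical bundle. If $M_0\mid M$, then $X(M)\to X(M_0)$ is a finite \'etale Galois cover.

The tautological line bundle $\CL\subset V_\iota\otimes\CO_\BB$ descends to each $X(M)$, and we put $L=c_1(\CL)\in\CH^1(X(M))$. The tangent bundle is $\mathcal{H}om(\CL,V_\iota/\CL)$, so the canonical bundle is $\CL^{n+1}$. Thus $L$ is ample.

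For $x\in V$ with $\iota(x,x)>0$, let $\BB_x=\{z\in\BB:z\perp x\}$, and let $\Gamma(M)_x$ be the stabilizer of the vector $x$. This is an arithmetic subgroup of the anisotropic group $\SU(x^\perp)$, so $\Gamma(M)_x\backslash\BB_x$ is compact. Its image $D_x\subset X(M)$ is a totally geodesic divisor.

\begin{thm}[Kazhdan \cite{Kazhdan}; see also {\cite[Chapter VIII]{BW}}]\label{thm:Kazhdan}
There is a level $M$ with $H^1(X(M),\BQ)\ne0$.
\end{thm}

\subsection{Special points as intersections of special divisors}

Let $x_1,\dots,x_n\in\Lambda$ be pairwise orthogonal vectors with $\iota(x_k,x_k)>0$. Let $C$ be the maximum of $|\sigma(x_k,x_k)|$ over all $k$ and all embeddings $\sigma\colon E\to\BC$.

\begin{lem}\label{lem:gram}
Suppose that $M>2C$. Let $y\in\Gamma(M)x_j$ and $y'\in\Gamma(M)x_k$. If $\BB_y$ meets $\BB_{y'}$, then $(y,y')=(x_j,x_k)$.
\end{lem}

\begin{proof}
Let $z\in\BB_y\cap\BB_{y'}$. Then $y$ and $y'$ lie in the positive definite subspace $z^\perp\subset V_\iota$. At the other places, $V$ itself is definite. So the Cauchy--Schwarz inequality gives $|\sigma(y,y')|\le C$ for every $\sigma$. It follows that $\bigl((y,y')-(x_j,x_k)\bigr)/M$ is an algebraic integer all of whose conjugates have absolute value less than $1$. Hence it is zero.
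\end{proof}

\begin{lem}\label{lem:self}
Suppose that $M>2C$, and let $x$ be one of the $x_k$. Then $D_x$ is smooth and $D_x\cdot(D_x+L)=0$ in $\CH^2(X(M))$.
\end{lem}

\begin{proof}
Suppose that $g\in\Gamma(M)$ and that $g\BB_x$ meets $\BB_x$. Lemma \ref{lem:gram} gives $(gx,x)=(x,x)$, and hence $(gx-x,gx-x)=0$. Since $V$ is anisotropic, $gx=x$. So $\Gamma(M)_x\backslash\BB_x\to X(M)$ is an embedding.

The linear form $(\cdot,x)$ is a $\Gamma(M)_x$-invariant section of $\CL^{-1}$ on $\BB$, and it vanishes to first order along $\BB_x$. Its derivative identifies the normal bundle of $D_x$ with $\CL^{-1}|_{D_x}$. The self-intersection formula now gives $D_x^2=-L\cdot D_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cut}]
Fix a nonzero alternating $(n+1)$-form $\det$ on $V$. Define a cross product by
\[(v,\,v_1\times\cdots\times v_n)=\det(v,v_1,\dots,v_n)\qquad\text{for all }v\in V.\]
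It is $\BZ$-multilinear and $\SU(V)$-equivariant. After multiplying $\det$ by a positive integer, we may assume that it maps $\Lambda^n$ into $\Lambda$.

Represent $P$ by a negative line defined over $E$, and choose an orthogonal basis $x_1,\dots,x_n\in\Lambda$ of its orthogonal complement. Then $x_0=x_1\times\cdots\times x_n$ spans the line. Choose an integer $b\ge1$ with
\[b\Lambda\subset\CO_Ex_0+\CO_Ex_1+\dots+\CO_Ex_n.\]
Let $M>2C$ be any multiple of $bM_0$, and put $D_k=D_{x_k}\subset X(M)$. By Lemma \ref{lem:self}, it remains to compute $p_*(D_1\cdots D_n)$.

Let $z\in\BB$ represent a point of $D_1\cap\dots\cap D_n$. Then there are $y_k\in\Gamma(M)x_k$ with $z\perp y_k$ for $1\le k\le n$. By Lemma \ref{lem:gram}, the $y_k$ have the same Gram matrix as the $x_k$. Witt's theorem gives $g\in\mathrm{U}(V)$ with $gx_k=y_k$ for $1\le k\le n$. After rescaling $g$ on the line $Ex_0$ by the norm one element $(\det g)^{-1}$, we may assume that $g\in\SU(V)$. Then
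\[gx_0=y_1\times\cdots\times y_n\equiv x_0\pmod{M\Lambda}.\]
So $(g-1)x_k\in M\Lambda$ for $0\le k\le n$. This gives $(g-1)\Lambda\subset(M/b)\Lambda\subset M_0\Lambda$, that is, $g\in\Gamma(M_0)$. The line $z$ is spanned by $gx_0$, so its image in $X(M_0)$ is $P$.

Thus $D_1\cap\dots\cap D_n$ is contained in the finite set $p^{-1}(P)$. It is nonempty, since it contains the image of the line through $x_0$. So the intersection is proper, and $p_*(D_1\cdots D_n)$ is a positive multiple of $P$.
\end{proof}

\subsection{Pullback from the Albanese variety}

We use the following result only for Theorem \ref{thm:rank} and for parts (a) and (b) of Theorem \ref{thm:main}.

\begin{thm}[Stover--Toledo \cite{ST}]\label{thm:ST}
Let $T\subset H^2(X(M),\BC)$ be the span of the classes of the totally geodesic divisors. Then $T$ contains the canonical class. For each $\xi\in T$ there is a multiple $M'$ of $M$ such that the pullback of $\xi$ lies in the image of the cup product
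\[\textstyle\bigwedge^2H^1(X(M'),\BC)\to H^2(X(M'),\BC).\]
\end{thm}

\begin{prop}\label{prop:pullback}
Let $N\subset\NS(X(M_1))$ be spanned by $[L]$ and classes of totally geodesic divisors. There is a multiple $M_2$ of $M_1$ with the following property. If $f\colon Y\to X(M_1)$ is a morphism which factors through $X(M_2)$, and $a$ is an Albanese morphism of $Y$, then $f^*N\subset a^*\NS(\Alb(Y))$.
\end{prop}

\begin{proof}
Apply Theorem \ref{thm:ST} to a basis of $N$, and let $M_2$ be a common multiple of the resulting levels. Then $f^*N$ lies in the image of
\[a^*\colon H^2(\Alb(Y))=\textstyle\bigwedge^2H^1(Y)\to H^2(Y)\]
with complex coefficients, and hence with rational coefficients. This map is a morphism of polarizable Hodge structures. So every Hodge class in its image lifts to a Hodge class, which is a divisor class by the Lefschetz $(1,1)$ theorem.
\end{proof}

\section{Non-triviality of the cycles associated to ball quotients}

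In this section we first produce many independent special points. We then show that a splitting would confine them to a space of bounded dimension.

\subsection{Special points of infinite rank}

We use the Mordell--Lang theorem in the following form \cite{Faltings,McQ}. Let $Z$ be an irreducible closed subvariety, possibly singular, of a complex abelian variety $A$. Let $\Sigma\subset A(\BC)$ be a subgroup with $\dim(\Sigma\otimes\BQ)<\infty$. If $Z\cap\Sigma$ is Zariski dense in $Z$, then $Z$ is a translate of an abelian subvariety.

\begin{lem}\label{lem:infinite}
Let $B$ be as in Theorem \ref{thm:rank}. There are a level $M_0$ and a morphism $\varphi\colon X(M_0)\to B$ such that the images of the special points span an infinite-dimensional subspace of $B_\BQ$.
\end{lem}

\begin{proof}
Let $\Omega$ be the space of holomorphic $1$-forms on $\BB$ spanned by the pullbacks of holomorphic $1$-forms on $B$ under all morphisms $X(M)\to B$, for all $M$. It is nonzero. It is stable under $\SU(V)$, because every conjugate of $\Gamma(M)$ by an element of $\SU(V)$ contains a principal congruence subgroup.

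Suppose that $\Omega$ is finite-dimensional. Since $\SU(V)$ is dense in $\SU(n,1)$, the space $\Omega$ is then a representation of $\SU(n,1)$. Its kernel contains some $\Gamma(M)$, so it is a noncentral normal subgroup, and hence the whole group. But $\BB$ has no nonzero invariant $1$-form. This contradiction shows that $\Omega$ is infinite-dimensional.

So the $B$-isotypic part of $\Alb(X(M))$ has unbounded dimension. Choose $M_0$ such that $\Alb(X(M_0))$ surjects onto $B^{n+1}$, and let $Z$ be the image of the resulting morphism $X(M_0)\to B^{n+1}$. Then $\dim Z\le n$, while the differences of points of $Z$ generate $B^{n+1}$. So $Z$ is not a translate of an abelian subvariety.

As $V$ is dense in $V_\iota$, the images of the special points are dense in $Z$. By the Mordell--Lang theorem, they span an infinite-dimensional subspace of $B_\BQ^{n+1}$. We take for $\varphi$ a suitable coordinate of $X(M_0)\to B^{n+1}$.
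\end{proof}

\subsection{Special divisors in a splitting}

The next proposition is the main step. It uses nothing about ball quotients beyond the relation of Lemma \ref{lem:self}.

\begin{prop}\label{prop:rigid}
Let $X$ have dimension $n\ge2$, and let $L\in\CH^1(X)$ be ample. Let $D_1,\dots,D_n$ be effective divisors with $D_k\cdot(D_k+L)=0$ in $\CH^2(X)$. Let $(s,o)$ be an $R$-splitting of a subspace $N\subset\NS(X)$ which contains $[L]$ and the $[D_k]$. Put $\delta=L-s([L])$, and define a stable family by
\[R'(B)=R(B)+\Hom_\BQ(\Pic^0(X),B)\cdot\delta.\]
Then
\[D_1\cdots D_n\ \sim_{R'}\ \deg(D_1\cdots D_n)\,o.\]
\end{prop}

\begin{proof}
Let $c_1,\dots,c_n\in\CH^1(X)$ have classes in $N$, and put $\gamma_k=\prod_{j\ne k}c_j$. Write $c_k=s([c_k])+(c_k-s([c_k]))$. Lemma \ref{lem:u} and the definition of a splitting give
\begin{equation}\label{eq:error}
\alb\bigl(c_1\cdots c_n-\deg(c_1\cdots c_n)\,o\bigr)\equiv\sum_{k=1}^nu_{\gamma_k}\bigl(c_k-s([c_k])\bigr)\pmod{R(\Alb(X))}.
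\end{equation}

Let $D$ be one of the $D_k$, and put $\delta_D=D-s([D])$. Apply \eqref{eq:error} with
\[c_1=D,\qquad c_2=D+L,\qquad c_3=\dots=c_n=L.\]
Since $c_1c_2=0$, the left side vanishes, and so does $\gamma_k$ for $k\ge3$. What remains is
\[u_{(D+L)L^{n-2}}(\delta_D)+u_{DL^{n-2}}(\delta_D+\delta)\in R(\Alb(X)).\]
Therefore
\[u_{(2D+L)L^{n-2}}(\delta_D)\in R'(\Alb(X)).\]
The class $DL^{n-2}$ is represented by an effective $\BQ$-cycle, so $u_{(2D+L)L^{n-2}}$ is invertible by Lemma \ref{lem:u}(b). Applying its inverse and using the stability of $R'$, we get
\[\delta_D\in R'(\Pic^0(X)).\]

Now apply \eqref{eq:error} with $c_k=D_k$. Each term $u_{\gamma_k}(\delta_{D_k})$ on the right lies in $R'(\Alb(X))$, which proves the proposition.
\end{proof}

\begin{prop}\label{prop:obstruction}
Let $B$ be as in Theorem \ref{thm:rank}, and let $t\ge1$. There are a level $M_1$ and a subspace $N\subset\NS(X(M_1))$, spanned by $[L]$ and classes of totally geodesic divisors, such that $\dim R(B)\ge t$ for every stable family $R$ for which $N$ has an $R$-splitting.
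\end{prop}

\begin{proof}
Take $M_0$ and $\varphi$ from Lemma \ref{lem:infinite}. Write $X_0=X(M_0)$ and put
\[c=\dim\Hom_\BQ(\Pic^0(X_0),B),\qquad r=t+c.\]
Choose special points $P_0,\dots,P_r$ of $X_0$ such that the $r$ differences $\varphi(P_i)-\varphi(P_0)$ are linearly independent in $B_\BQ$.

Apply Theorem \ref{thm:cut} to all of these points with a common level $M_1$. Write $X=X(M_1)$, and let $p\colon X\to X_0$ be the projection, with covering group $G$. We obtain divisors $D_{i,k}$ on $X$ and integers $d_i>0$ with
\[D_{i,k}\cdot(D_{i,k}+L)=0,\qquad p_*(D_{i,1}\cdots D_{i,n})=d_iP_i.\]
Let $N$ be spanned by $[L]$ and the classes of all $G$-translates of the $D_{i,k}$.

Suppose that $N$ has an $R$-splitting $(s,o)$. By Lemma \ref{lem:descent}(b), we may take $s$ to be $G$-equivariant. The class $L\in\CH^1(X)$ is $G$-invariant, and hence so is $\delta=L-s([L])$. It follows that
\[\delta=p^*\delta_0,\qquad\text{where }\delta_0=|G|^{-1}p_*\delta\in\Pic^0(X_0)_\BQ.\]
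So the family $R'$ of Proposition \ref{prop:rigid} satisfies
\[R'(B)\subset R(B)+\Hom_\BQ(\Pic^0(X_0),B)\cdot\delta_0,\]
and therefore $\dim R'(B)\le\dim R(B)+c$.

On the other hand, Proposition \ref{prop:rigid} gives $D_{i,1}\cdots D_{i,n}\sim_{R'}d_i\,o$ for every $i$. Pushing forward by $p$ and dividing by $d_i$, we get $P_i\sim_{R'}p_*o$. Hence $P_i\sim_{R'}P_0$, and so $\varphi(P_i)-\varphi(P_0)\in R'(B)$ for all $i$. Thus $\dim R'(B)\ge r=t+c$, which gives $\dim R(B)\ge t$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Take $M_1$ and $N$ from Proposition \ref{prop:obstruction}, and let $M$ be the level $M_2$ of Proposition \ref{prop:pullback}. Let $f\colon Y\to X(M_1)$ be the composite of the given morphism with the projection. Let $R$ be the stable family generated by the Chow--Heegner points of $(Y,a)$.

By Lemma \ref{lem:source}(b), the space $a^*\NS(\Alb(Y))$ has an $R$-splitting. It contains $f^*N$ by Proposition \ref{prop:pullback}. By Lemma \ref{lem:descent}(a) with $e=0$, the space $N$ has an $R$-splitting. Proposition \ref{prop:obstruction} gives $\dim R(B)\ge t$, as required.
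\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:Kazhdan}, some $\Alb(X(M'))$ has a nonzero simple quotient $B$. Take $t=1$, and let $M_1$, $N$ and $M$ be as in the preceding proof.

If $\dim Y=n$, then Theorem \ref{thm:rank} shows that $(Y,a)$ has a nonzero Chow--Heegner point for every $a$. Lemma \ref{lem:detect} gives (a), (b) and the assertion on Abel--Jacobi images.

Suppose now that $Y$, of any dimension, has a multiplicative Chow--K\"unneth decomposition. By Lemma \ref{lem:source}(a), the space $\NS(Y)$ has a $0$-splitting. By Lemma \ref{lem:descent}(a), so does $N$. This contradicts Proposition \ref{prop:obstruction}, and (c) follows.
\end{proof}

\subsection{Remarks on the level and on algebraic equivalence}\label{sec:remarks}

Once $M_0$ and the points $P_0,\dots,P_r$ are known, the level $M_1$ which suffices for Theorem \ref{thm:main}(c) is explicit. In the notation of the proof of Theorem \ref{thm:cut}, it only has to exceed $2C$ and be divisible by $bM_0$ for each of these points. Lemma \ref{lem:infinite} does not identify the points, and this is why we obtain no numerical bound.

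The maps $\Pi_{\underline\ell}$ take values in an abelian variety. So they see only a quotient of the intermediate Jacobian which comes from a Hodge structure of level one, and algebraically trivial cycles can have nonzero image there. Deciding whether $\Cer(X(M),a)$ is nontrivial modulo algebraic equivalence by means of its Abel--Jacobi image would require information on the components of level at least three. Our argument gives none.

\end{document}
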